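# Constant Diameter of Three-Dimensional Unit-Cube Graphs in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed Δ, we decide whether the intersection graph of $n$ axis-parallel unit cubes in $\mathbb R^3$ has diameter at most Δ in deterministic time $n\,\mathrm{polylog}\,n$. The best previous bounds were $O^*(n^{2-1/13})$ for $\Delta=3$ and $O(n^{2-\varepsilon_\Delta})$ for larger Δ, with $\varepsilon_\Delta$ doubly exponentially small. Our running time remains $n^{1+o(1)}$ for Δ up to a small constant times $\log\log n/\log\log\log n$. In contrast, Orthogonal Vectors in polylogarithmic dimension reduces to the case $\Delta=O(\log\log n)$. We also show that the largest VC-dimension of radius-$r$ balls in these graphs lies between $2^{\Omega(r)}$ and $2^{O(r\log r)}$.

## 1. Introduction

Let $V\subset\mathbb R^3$ be a set of $n$ cube centres. Its *unit-cube graph* joins $u$ and $v$ when $\|u-v\|_\infty\le 1$. Write $N^r[v]$ for the set of vertices at graph distance at most $r$ from $v$. The problem *Diameter-Δ* asks whether the graph has diameter at most Δ. Let $f(r)$ be the largest VC-dimension of $\{N^r[v]:v\in V\}$ over all finite $V$.

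### Previous results

Bringmann, Kisfaludi-Bak, Künnemann, Nusser and Parsaeian [1] reduced Orthogonal Vectors (OV) to Diameter-Δ with $\Delta=\Omega(\log n)$.

Chan, Chang, Gao, Kisfaludi-Bak, Le and Zheng [2] solved Diameter-2 in time $n\,\mathrm{polylog}\,n$ and Diameter-3 in expected time $O^*(n^{2-1/13})$, where $O^*$ hides subpolynomial factors. They conjectured that $f(r)$ is finite. For unit squares in the plane, the same authors obtained time $O^*(n)$ for every fixed Δ [3].

Zhang [10] proved the conjecture, showing $\Omega(r^3)\le f(r)\le 2^{2^{O(r)}}$, and asked whether $f$ is polynomially bounded. Using the framework of [4], Zhang solved Diameter-Δ in expected time $O_\Delta(n^{2-\varepsilon_\Delta})$ with $\varepsilon_\Delta=2^{-2^{O(\Delta)}}$. For $\Delta=4$ that bound is $O(n^{2-2^{-332}})$.

### New results

Throughout, $n\ge4$ and $\Delta,r\ge2$. Logarithms are binary, and the constants in our bounds are absolute. We use the real RAM with the floor function. After an initial rounding and sorting step, the algorithms work only with integers.

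**Theorem 1.** A deterministic algorithm computes $|N^\Delta[v]|$ for all $v\in V$, and hence solves Diameter-Δ, in time
$$n\,(\log n)^{\Delta^{O(\Delta)}}.$$
This is $n\,\mathrm{polylog}\,n$ for every fixed Δ. It is $n^{1+o(1)}$ for $\Delta\le c_0\log\log n/\log\log\log n$, where $c_0>0$ is an absolute constant.

The bound is new for every $\Delta\ge3$. For fixed Δ it is optimal up to polylogarithmic factors. The proof also gives a distance oracle.

**Theorem 2.** In time $n(\log n)^{O(\Delta^2)}$ one can compute sets $A(v),B(v)$ of size $(\log n)^{O(\Delta^2)}$, for all $v\in V$, such that $\mathrm{dist}(u,v)\le\Delta$ if and only if $A(u)\cap B(v)\neq\emptyset$.

The next theorem improves both of Zhang's bounds on $f$ and answers Zhang's question negatively.

**Theorem 3.** $2^{\lfloor (r-1)/4\rfloor}\le f(r)\le 2^{O(r\log r)}$.

Our last result concerns the range of Δ in Theorem 1.

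**Theorem 4.** OV on two sets of $N$ vectors in $\{0,1\}^m$ reduces, in time near-linear in $Nm$, to Diameter-Δ for $O(Nm)$ unit cubes in $\mathbb R^3$, with $\Delta=8\lceil\log m\rceil+2$.

So if OV in polylogarithmic dimension needs time $N^{2-o(1)}$, the transition from almost-linear to almost-quadratic time is located up to a factor $O(\log\log\log n)$ in Δ. We state Theorem 4 as a reduction because several fine-grained hypotheses have recently been refuted (see [7]). None of the four theorems assumes a hypothesis.

### Ideas and credit

We begin with the grid reduction of [2], in the layered form also used in [10]. It turns bounded distance into reachability through a sequence of dominance relations. There are then two main steps.

First, we show that such reachability has *hub labels* [5] of polylogarithmic size. The proof uses the fact that any two pairs of coordinates in $\mathbb R^3$ share a coordinate. Related two-coordinate arguments underlie the VC-dimension bounds of [2, 10].

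Second, we count reachable pairs. Small labels alone are not known to suffice, since an OV instance is itself a collection of small labels (compare [6]). We use the fact that functions on a set system of VC-dimension $d$ are polynomials of degree at most $d$. This fact comes from the linear-algebra proofs of the Sauer–Shelah lemma [8, 9]. We make it algorithmic and apply it in a recursion that halves the path length.

The construction for Theorem 4 and the lower bound in Theorem 3 encodes a label $a$ by the coordinate pair $(a,-a)$, as in [1].

All proofs are self-contained.

## 2. Layered systems and routes

Fix an integer $h\ge2$ and let $U=\{1,\dots,2^h-1\}$. A *$k$-step system* consists of layers $V_0,\dots,V_k\subseteq U^3$ and sign vectors $\sigma_1,\dots,\sigma_k\in\{-1,1\}^3$. Its size is $\sum_t|V_t|$. Define partial orders on $U^3$ by
$$u\preceq_t v\iff \sigma_{t,c}\,u_c\le\sigma_{t,c}\,v_c\quad\text{for }c=1,2,3 .$$
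A point $p\in V_0$ *reaches* $u\in V_j$ if there are $v_t\in V_t$ with $p=v_0\preceq_1v_1\preceq_2\dots\preceq_jv_j=u$. Points of $V_0$ are *sources*, and points of $V_k$ are *sinks*. Reversing the layers and the orders gives another system.

### From cubes to systems

Partition space into half-open unit cells. For reals $x,y$, let $\delta=\lfloor y\rfloor-\lfloor x\rfloor$, and let $\{x\},\{y\}$ be their fractional parts. Then $|x-y|\le1$ if and only if $\sigma\{x\}\le\sigma\{y\}$ for some $\sigma$ with
$$(\delta,\sigma)\in\{(1,-1),\ (0,-1),\ (0,1),\ (-1,1)\}.$$
A *pattern* chooses one of these four pairs for each coordinate and each of Δ steps. There are $64^\Delta$ patterns.

A nonempty cell $Q$ and a pattern $\omega$ determine cells $Q=Q_0,\dots,Q_\Delta$ and sign vectors. Let $\mathcal S_{Q,\omega}$ be the system with layers $V\cap Q_t$, where each coordinate is replaced by the rank of its fractional part. Equal values get equal ranks, so $h=\lceil\log(n+1)\rceil$ suffices.

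Steps that stay at the same point are allowed. Therefore
$$\text{for }u\in V\cap Q:\qquad \mathrm{dist}(u,v)\le\Delta\iff u\text{ reaches the sink }v\text{ in some }\mathcal S_{Q,\omega}.\tag{1}$$
For each $t$, a point lies in layer $t$ of at most $64^\Delta$ of these systems.

### Ports and routes

View $U$ as the node set of a complete binary search tree. Identify each node with the binary *word* describing its path from the root. The length of this word is the node's *depth*, which is less than $h$. Every node counts as its own ancestor. We use three standard facts.

- Nodes of equal depth are ordered lexicographically.
- The lowest common ancestor $\mathrm{lca}(x,y)$ is the unique node of minimum depth in the closed interval between $x$ and $y$.
- If $x\ne y$ have equal depth, then $\mathrm{lca}(x,y)$ has smaller depth.

We extend "ancestor" and lca to $U^3$ coordinatewise. A point has at most $h^3$ ancestors.

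A *port* is a point of $U^3$ tagged with a step $t\in\{1,\dots,k\}$. Its *weight* is the sum of the depths of its three coordinates.

A *route* is a sequence $\pi=(\pi_i,\dots,\pi_j)$ of ports at steps $i,\dots,j$ such that, for each $i\le t<j$, some *witness* $v_t\in V_t$ satisfies
$$\pi_t\preceq_t v_t\preceq_{t+1}\pi_{t+1}.$$
Its weight is the total weight of its ports. Its *type* consists of $i$, $j$ and the depths of all the words $\pi_{t,c}$. Two routes sharing a port can be spliced at that port.

- The route is *nested* if, for all $i\le t<j$ and all $c$, one of the words $\pi_{t,c},\pi_{t+1,c}$ is a prefix of the other.
- The route is *tight* if no route $(\pi'_i,\dots,\pi'_j)$ of smaller weight satisfies $\pi_i\preceq_i\pi'_i$ and $\pi'_j\preceq_j\pi_j$.

For $p\in V_0$ and $u\in V_j$, a *$p$–$u$ route* is a route $(\pi_1,\dots,\pi_j)$ with $p\preceq_1\pi_1$ and $\pi_j\preceq_ju$. Such a route exists exactly when $p$ reaches $u$. In one direction use transitivity, and in the other take $\pi_t=v_t$.

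**Lemma 5.** Let $\rho$ be a lightest $p$–$u$ route, with witnesses $v_1,\dots,v_{j-1}$. Put $v_0=p$ and $v_j=u$. Then $\rho_t=\mathrm{lca}(v_{t-1},v_t)$ for all $t$. Every contiguous subroute of $\rho$ is nested and tight.

*Proof.* We may replace $\rho_t$ by any port $g$ with $v_{t-1}\preceq_tg\preceq_tv_t$. The unique lightest such port is the lca. Thus $\rho_t$ and $\rho_{t+1}$ are both ancestors of $v_t$, which gives nestedness. If a subroute were not tight, replacing it would give a lighter $p$–$u$ route, by transitivity. ∎

## 3. Representative routes

We show that the routes starting or ending at a given port can be summarized by $h^{O(k)}$ representatives.

Let $Z$ be a nonempty set of routes of one type. For a step $t$ and a coordinate $c$, the words $\pi_{t,c}$ with $\pi\in Z$ all have the same length.

- Let $\lambda_{t,c}(Z)$ be the first position at which these words do not all agree, or $\infty$ if they are all equal.
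- Let $\mathrm{hull}_{t,c}(Z)$ be the set of all words of that length which extend their longest common prefix.

Passing to a subset cannot decrease $\lambda_{t,c}$. Also, if $Z$ and $Z'$ share a route, then
$$\lambda_{t,c}(Z)\le\lambda_{t,c}(Z')\ \Longrightarrow\ \mathrm{hull}_{t,c}(Z')\subseteq\mathrm{hull}_{t,c}(Z).\tag{2}$$

Write $Z'\Subset_t Z$ if $Z'\subseteq Z$ and the following holds for every $c$ with $\lambda_{t,c}(Z)<\infty$: some route of $Z$ has its $(t,c)$-word smaller than every word of $\mathrm{hull}_{t,c}(Z')$, and another has it larger than every such word.

**Lemma 6.** Given $Z$ and $t$, in time $|Z|h^{O(1)}$ one can partition $Z$ into at most $128h^3$ parts so that each part $Z'$ satisfies $Z'\Subset_t\hat Z$ for some $\hat Z\subseteq Z$.

*Proof.* Call $c$ *active* if $\lambda_{t,c}(Z)<\infty$. We use induction on the number $e$ of active coordinates. If $e=0$, then $Z\Subset_tZ$.

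Otherwise, consider the routes that attain the minimum or maximum word in some active coordinate. Divide them into at most $2e$ groups according to one extreme they attain. Each group has fewer than $e$ active coordinates, and we partition it recursively.

In each active coordinate, the words strictly between the minimum and the maximum form an interval. This interval is a disjoint union of at most $2h$ *blocks*, where a block consists of all words of the given length with a given prefix. Partition the remaining routes by the blocks containing their active words. This gives at most $(2h)^e$ parts. The hulls of such a part $Z'$ lie within its blocks, so $Z'\Subset_tZ$.

The number of parts is at most $F(e)$, where $F(0)=1$ and $F(e)=(2h)^e+2eF(e-1)$. Finally, $F(3)=8h^3+24h^2+48h+48\le128h^3$. ∎

Put $K=k(128h^6)^k=h^{O(k)}$.

**Lemma 7 (representative routes).** Let $\Pi$ be a set of nested routes. In time $|\Pi|h^{O(k)}$ one can choose, for every port $g$, sets $\mathrm{Out}(g),\mathrm{In}(g)\subseteq\Pi$ of at most $K$ routes starting, respectively ending, at $g$, with the following property.

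For every tight $\pi\in\Pi$ from $g$ to $g'$, there are $\alpha\in\mathrm{Out}(g)$ and $\beta\in\mathrm{In}(g')$ that both have the type of $\pi$ and share a port.

Only the nonempty sets are stored.

*Proof.* **Construction.** Group the routes by type and first port. Take a group on steps $i,\dots,j$. Partition it by Lemma 6 at step $i$, partition each resulting part at step $i+1$, and continue up to step $j$. Put one route from each final part into the Out-set of its first port.

Symmetrically, group the routes by type and last port, and partition at steps $j,j-1,\dots,i$, in that order. Put one route from each final part into the In-set of its last port.

At most $kh^{3k}$ types start, or end, at a given port. Each group has at most $(128h^3)^k$ final parts. This gives the size and time bounds.

**Two chains.** Fix a tight route $\pi=(\pi_i,\dots,\pi_j)\in\Pi$. Let $X_t$ be the part containing $\pi$ just after step $t$ is processed in the first procedure. Define $Y_t$ in the same way for the second procedure. Lemma 6 supplies sets $\hat X_t,\hat Y_t$ with
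$$X_t\Subset_t\hat X_t,\qquad \hat X_{t+1}\subseteq X_t,\qquad Y_t\Subset_t\hat Y_t,\qquad \hat Y_t\subseteq Y_{t+1}.$$
All these sets contain $\pi$. Routes in $\hat X_t$ start at $\pi_i$, and routes in $\hat Y_t$ end at $\pi_j$. Let $\alpha$ and $\beta$ be the representatives of the final parts $X_j$ and $Y_i$. Then $\alpha\in\hat X_t$ and $\beta\in\hat Y_t$ for every $t$.

At step $t$, call a coordinate $c$

- *X-led* if $\lambda_{t,c}(\hat X_t)<\lambda_{t,c}(Y_t)$;
- *Y-led* if $\lambda_{t,c}(\hat Y_t)<\lambda_{t,c}(X_t)$.

It may be both or neither.

**Claim A.** *No coordinate is Y-led at step $t$ and X-led at step $t+1$.*

Suppose $c$ is. Put $y=\lambda_{t,c}(\hat Y_t)$ and $x=\lambda_{t+1,c}(\hat X_{t+1})$. Both are finite, so position $\min(x,y)$ exists in the words at both steps. By nestedness, each route of this type has the same bit in that position at the two steps.

If $y\le x$, two routes of $\hat Y_t\subseteq Y_{t+1}$ therefore differ in position $y$ at step $t+1$. Hence $\lambda_{t+1,c}(Y_{t+1})\le y\le x$, contradicting that $c$ is X-led at $t+1$.

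If $x<y$, two routes of $\hat X_{t+1}\subseteq X_t$ differ in position $x$ at step $t$. Hence $\lambda_{t,c}(X_t)\le x<y$, contradicting that $c$ is Y-led at $t$.

**Claim B.** *At some step, at most one coordinate is X-led and at most one is Y-led.*

Suppose every step has two X-led coordinates or two Y-led coordinates. At step $i$ none is X-led, because the routes of $\hat X_i$ share their first port. So two are Y-led there.

Any two 2-element subsets of $\{1,2,3\}$ intersect. By Claim A, a step with two Y-led coordinates cannot be followed by one with two X-led coordinates. So every step has two Y-led coordinates. But none is Y-led at step $j$, because the routes of $\hat Y_j$ share their last port. This proves Claim B.

Fix a step $t$ given by Claim B.

**Claim C.** *If $c$ is neither X-led nor Y-led at $t$, then all routes in $\hat X_t\cup\hat Y_t$ have the $(t,c)$-word $\pi_{t,c}$.*

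Writing $\lambda=\lambda_{t,c}$, we have
$$\lambda(X_t)\le\lambda(\hat Y_t)\le\lambda(Y_t)\le\lambda(\hat X_t)\le\lambda(X_t).$$
So these values are equal, and $X_t$ and $\hat X_t$ have the same hull. Since $X_t\Subset_t\hat X_t$, the common value must be $\infty$. This proves Claim C.

**Conclusion.** If no coordinate is X-led or Y-led at $t$, Claim C gives $\alpha_t=\pi_t=\beta_t$, and we are done. In the remaining cases we find $\xi\in\hat X_t$ and $\zeta\in\hat Y_t$ with
$$\xi_t\preceq_t\zeta_t\quad\text{and}\quad\xi_t\ne\zeta_t,\tag{3}$$
and then contradict tightness. Below, "before" and "after" in a coordinate refer to the direction given by $\sigma_t$.

*Case 1: exactly one coordinate $c$ is X-led or Y-led.* If $c$ is X-led, then $\lambda_{t,c}(\hat X_t)<\infty$. So some $\xi\in\hat X_t$ has $\xi_{t,c}$ strictly before $\pi_{t,c}$, and we take $\zeta=\pi$. Otherwise $c$ is Y-led. We then take $\xi=\pi$ and choose $\zeta\in\hat Y_t$ with $\zeta_{t,c}$ strictly after $\pi_{t,c}$. The other two coordinates agree by Claim C, so (3) holds.

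*Case 2: $c$ is X-led and $c'\ne c$ is Y-led.* By the choice of $t$, coordinate $c$ is not Y-led and $c'$ is not X-led. By (2),
$$\mathrm{hull}_{t,c}(\hat Y_t)\subseteq\mathrm{hull}_{t,c}(X_t),\qquad \mathrm{hull}_{t,c'}(\hat X_t)\subseteq\mathrm{hull}_{t,c'}(Y_t).$$
Choose $\xi\in\hat X_t$ with $\xi_{t,c}$ strictly before $\mathrm{hull}_{t,c}(X_t)$. Choose $\zeta\in\hat Y_t$ with $\zeta_{t,c'}$ strictly after $\mathrm{hull}_{t,c'}(Y_t)$. Then $\xi_t$ is strictly before $\zeta_t$ in both $c$ and $c'$. The third coordinate agrees by Claim C, so (3) holds.

Now let $z=\mathrm{lca}(\xi_t,\zeta_t)$. By (3), $\xi_t\preceq_tz\preceq_t\zeta_t$. Hence
$$\pi'=(\xi_i,\dots,\xi_{t-1},\,z,\,\zeta_{t+1},\dots,\zeta_j)$$
is a route, with witnesses inherited from $\xi$ and $\zeta$. Since $\xi_i=\pi_i$ and $\zeta_j=\pi_j$, we have $\pi_i\preceq_i\pi'_i$ and $\pi'_j\preceq_j\pi_j$. This includes the cases $t=i$ and $t=j$.

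The routes $\xi,\zeta,\pi$ have the same type, and $\xi_t\neq\zeta_t$. So $z$ is strictly lighter than $\pi_t$, while the weights at the other steps are unchanged. This contradicts the tightness of $\pi$. ∎

Splicing $\alpha$ and $\beta$ at their shared port gives a route with the same end ports and the same weight as $\pi$.

## 4. Hub labels

For a source $p$ and a port $g$, write $p\to g$ if some route $(\pi_1,\dots,g)$ has $p\preceq_1\pi_1$. For a sink $s$, write $g\to s$ if some route $(g,\dots,\pi_k)$ has $\pi_k\preceq_ks$. If $p\to g$ and $g\to s$, then $p$ reaches $s$.

A *hub labelling* assigns sets $A(p)\subseteq\{g:p\to g\}$ and $B(s)\subseteq\{g:g\to s\}$ that intersect whenever $p$ reaches $s$. They then intersect exactly when $p$ reaches $s$.

**Proposition 8.** Consider a $k$-step system of size $N$.

(a) It has a hub labelling with sets of size $h^{O(k)}$.

(b) A hub labelling with sets of size $h^{O(k^2)}$ can be computed in time $Nh^{O(k^2)}$.

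*Proof.* (a) Apply Lemma 7 to all nested routes on steps $1,\dots,k$. Let $A(p)$ consist of the ports on routes in $\mathrm{Out}(g)$, over all step-1 ancestors $g$ of $p$ with $p\preceq_1g$. Let $B(s)$ consist of the ports on routes in $\mathrm{In}(g')$, over all step-$k$ ancestors $g'$ of $s$ with $g'\preceq_ks$. These sets have size at most $kh^3K$. If $p$ reaches $s$, Lemmas 5 and 7, applied to a lightest $p$–$s$ route, give a common port.

(b) For $j=1,\dots,k$ we compute

- for each source $p$, a set $A_j(p)$ of ports $g$ with $p\to g$;
- for each $v\in V_j$, a set $\mathcal B_j(v)$ of routes whose last port $g$ is at step $j$ and satisfies $g\preceq_jv$.

We maintain this invariant:

> If $p$ reaches $v\in V_j$, then some lightest $p$–$v$ route has a suffix that belongs to $\mathcal B_j(v)$ and starts at a port of $A_j(p)$.

Let $A_1(p)$ consist of the step-1 ancestors $g$ of $p$ with $p\preceq_1g$. Let $\mathcal B_1(v)$ consist of the one-port routes $(g)$, where $g$ is a step-1 ancestor of $v$ with $g\preceq_1v$. The invariant holds by Lemma 5.

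To pass from $j$ to $j+1$, consider every $v\in V_j$. Extend each route of $\mathcal B_j(v)$ by each step-$(j+1)$ ancestor $g'$ of $v$ with $v\preceq_{j+1}g'$. Let $\Pi$ be the set of nested routes obtained, and apply Lemma 7. Define the new sets as follows.

- $A_{j+1}(p)$ consists of all ports on routes in $\mathrm{Out}(g)$, over $g\in A_j(p)$.
- $\mathcal B_{j+1}(u)$ consists of all suffixes of routes in $\mathrm{In}(g')$, over the step-$(j+1)$ ancestors $g'$ of $u$ with $g'\preceq_{j+1}u$.

To check the invariant, take a lightest $p$–$u$ route $\rho$ with last port $g'$ and last witness $v\in V_j$. By Lemma 5, $g'=\mathrm{lca}(v,u)$. Any $p$–$v$ route followed by $g'$ is a $p$–$u$ route. So the first $j$ ports of $\rho$ form a lightest $p$–$v$ route, and we may assume it is the one supplied by the invariant.

Then $\rho$ has a suffix $\pi$ that starts at some $g\in A_j(p)$ and consists of a route of $\mathcal B_j(v)$ followed by $g'$. By Lemma 5, $\pi$ is nested and tight. In particular, $\pi\in\Pi$. Lemma 7 gives $\alpha\in\mathrm{Out}(g)$ and $\beta\in\mathrm{In}(g')$ sharing a port $g^*$.

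Replace $\pi$ in $\rho$ by the splice of $\alpha$ and $\beta$. The result is again a lightest $p$–$u$ route. Its suffix from $g^*$ is a suffix of $\beta$, so it lies in $\mathcal B_{j+1}(u)$. The port $g^*$ lies on $\alpha$, so it belongs to $A_{j+1}(p)$. This proves the invariant.

We have $|\mathcal B_j(v)|\le kh^3K$ and $|A_j(p)|\le h^3(kK)^{j-1}$. The total time is therefore $Nh^{O(k^2)}$. Output $A(p)=A_k(p)$, and let $B(s)$ be the set of first ports of the routes in $\mathcal B_k(s)$. ∎

**Proof of Theorem 2.** Apply Proposition 8(b) to every system $\mathcal S_{Q,\omega}$, and tag its ports by $(Q,\omega)$. For each vertex, take the union of its source labels and the union of its sink labels. Each union involves at most $64^\Delta$ systems. Correctness follows from (1). ∎

With Proposition 8(a), the same argument shows that such sets *exist* with size $(\log n)^{O(\Delta)}$.

## 5. The VC-dimension upper bound

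**Proposition 9.** Let $k\ge2$. In a system with at most $k$ steps, the family $\{\{s:p\text{ reaches }s\}:p\in V_0\}$ of sets of sinks has VC-dimension $k^{O(k)}$. The same holds with sources and sinks exchanged. Moreover, $f(k)\le k^{O(k)}$.

*Proof.* Suppose $m$ sinks are shattered, and let $M$ be any $m\times m$ binary matrix. For each row, choose a source that realizes it on these sinks.

Keep only these sources and sinks, together with one connecting sequence for each 1-entry. The resulting system still realizes $M$ and has size at most $(k+3)m^2$. After replacing coordinates by ranks, we may take $h=O(\log(mk))$. By Proposition 8(a),
$$M_{ij}=1\iff A_i\cap B_j\ne\emptyset$$
for some sets of size at most $w$, where $w=(\log(4mk))^{O(k)}$ is an integer independent of $M$.

These $2m$ sets use at most $2mw$ elements, which we may rename to lie in $\{1,\dots,2mw\}$. So at most $(2mw+1)^{2mw}$ matrices have such a representation. All $2^{m^2}$ matrices do, and hence
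$$m\le 2w\log(2mw+1).$$
Thus $\log m=O(k\log\log(4mk))$, which implies $\log m=O(k\log k)$. Reversing the system gives the second assertion.

For $f(k)$, suppose $m$ vertices are shattered by radius-$k$ balls. Choose a centre for each row of $M$ and a shortest path for each 1-entry. The subgraph induced by the shattered vertices, the centres and the paths is a unit-cube graph on at most $(k+3)m^2$ vertices. Its relation "distance at most $k$" still realizes $M$. The remark after the proof of Theorem 2 gives sets of size $(\log(4mk))^{O(k)}$, and the same count applies. ∎

This proves the upper bound in Theorem 3.

## 6. Counting reachable pairs

We compute in the ring $R=\mathbb Z/2^{3h}\mathbb Z$. Every quantity we count is less than $2^{3h}$, so its residue determines it.

A *factorization of width $W$* of a matrix $M\in R^{P\times S}$ consists of vectors $\mathbf a_p$ and $\mathbf b_s$, each with at most $W$ nonzero entries, such that
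$$M(p,s)=\langle\mathbf a_p,\mathbf b_s\rangle .$$
The dimension is unrestricted. Vectors are stored as dictionaries of their nonzero entries. We use the following operations.

- The all-ones matrix has a factorization of width 1.
- Direct sums of vectors give sums and differences of matrices, and the widths add.
- Tensor products of vectors give entrywise products of matrices, and the widths multiply.
- All row sums $\langle\mathbf a_p,\sum_s\mathbf b_s\rangle$ can be found with $O((|P|+|S|)W)$ operations.

Here an operation is a ring operation or a dictionary access. We use balanced search trees and renumber the keys after each construction. The resulting overhead is absorbed by the factor $h^{k^{O(k)}}$ below.

**Lemma 10.** Let $F\in\{0,1\}^{P\times H}$, with $|P|<2^{3h}$, be given by a factorization of width $W\ge2$. Suppose its rows, viewed as subsets of $H$, have VC-dimension at most a given $d\ge1$. For each $s\in S$, let $B(s)\subseteq H$ have size at most $W$. Then a factorization of width $W^{O(d)}$ of
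$$E(p,s)=\prod_{g\in B(s)}\bigl(1-F(p,g)\bigr)$$
can be computed with $(|P|+|S|)W^{O(d)}$ operations.

*Proof.* Let $F(p,g)=\langle\mathbf a_p,\mathbf b_g\rangle$. For $T\subseteq H$, put $F_T(p)=\prod_{g\in T}F(p,g)$ and $\mathbf b_T=\bigotimes_{g\in T}\mathbf b_g$, taking the factors in a fixed order. Empty products equal 1. Then
$$F_T(p)=\bigl\langle\mathbf a_p^{\otimes|T|},\mathbf b_T\bigr\rangle.\tag{4}$$
Compute the vectors $\sum_p\mathbf a_p^{\otimes j}$ for $0\le j\le d+1$ once. By (4), for any $T$ with $|T|\le d+1$ we can then evaluate $\nu(T)=\sum_pF_T(p)$ with $W^{O(d)}$ operations.

Fix $s$, and consider each $T\subseteq B(s)$ of size $d+1$. For $J\subseteq T$, the number of rows whose intersection with $T$ is exactly $J$ equals
$$\sum_{J\subseteq T'\subseteq T}(-1)^{|T'\setminus J|}\,\nu(T').$$
Since $T$ is not shattered, we can find a $J$ for which this number is zero. For that $J$,
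$$\prod_{g\in J}F(p,g)\prod_{g\in T\setminus J}\bigl(1-F(p,g)\bigr)=0\qquad\text{for all }p\in P.\tag{5}$$
When (5) is expanded, the coefficient of $F_T$ is $\pm1$. So (5) expresses $F_T$ as a linear combination of the functions $F_{T'}$ with $T'\subsetneq T$.

Now multiply the factors of $E(\cdot,s)$ one at a time, keeping the product as a linear combination of the $F_T$ with $|T|\le d$. Each multiplication creates terms of degree at most $d+1$, and we remove those of degree $d+1$ by (5). There are at most $(W+1)^{d+1}$ relevant sets $T$. So $W^{O(d)}$ operations yield coefficients $\gamma_{s,T}\in R$ with
$$E(p,s)=\sum_{T\subseteq B(s),\ |T|\le d}\gamma_{s,T}\,F_T(p)\qquad\text{for all }p\in P.$$
By (4), the required factorization is
$$E(p,s)=\Bigl\langle\ \bigoplus_{j=0}^d\mathbf a_p^{\otimes j},\ \ \bigoplus_{j=0}^d\ \sum_{T\subseteq B(s),\,|T|=j}\gamma_{s,T}\,\mathbf b_T\Bigr\rangle.\qquad∎$$

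**Proposition 11.** There is a nondecreasing function $e(k)=(2k)^{O(k)}$ with the following property. For a $k$-step system of size $N$, a factorization of width $h^{e(k)}$ of its 0/1 source–sink reachability matrix can be computed in time $Nh^{e(k)}$.

*Proof.* Suppose $k=1$. The set $\{x\in U^3:p\preceq_1x\}$ is a box. Partition it into at most $(2h)^3$ products of dyadic integer intervals, and let $\mathbf a_p$ be the indicator vector of these products. Let $\mathbf b_s$ be the indicator vector of the $(h+1)^3$ products of dyadic subintervals of $[0,2^h)$ that contain $s$. This is a factorization of width $h^{O(1)}$.

Suppose $k\ge2$, and put $k'=\lceil k/2\rceil$. Compute hub labels $A,B$ by Proposition 8(b). Call a port *early* if its step is at most $k'$, and *late* otherwise. Define 0/1 matrices $E_1,E_2$ by
$$E_1(p,s)=1\iff\text{no early }g\in B(s)\text{ has }p\to g,$$
$$E_2(p,s)=1\iff\text{no late }g\in A(p)\text{ has }g\to s.$$
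If either entry is 0, then $p\to g\to s$ for some $g$, so $p$ reaches $s$. Conversely, if $p$ reaches $s$, a port in $A(p)\cap B(s)$ makes one of the entries 0. So the reachability matrix has entries $1-E_1(p,s)E_2(p,s)$, and it suffices to factorize $E_1$ and $E_2$.

For $t\le k'$, let $H_t$ be the set of step-$t$ ports in $\bigcup_sB(s)$. The relation $p\to g$ on $V_0\times H_t$ is exactly reachability in the $t$-step system $(V_0,\dots,V_{t-1},H_t)$ with signs $\sigma_1,\dots,\sigma_t$. This system has size at most $Nh^{O(k^2)}$. Factorize its reachability matrix recursively.

Place these $k'$ matrices side by side to form a matrix $F$. Direct sums give a factorization of $F$ of width $kh^{e(k')}$. A shattered set of columns has at most $k^{O(k)}$ elements in each $H_t$, by Proposition 9. So the rows of $F$ have VC-dimension $k^{O(k)}$. Lemma 10, applied to the early parts of the sets $B(s)$, now factorizes $E_1$.

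For $t>k'$, let $H_t$ be the set of step-$t$ ports in $\bigcup_pA(p)$. The relation $g\to s$ on $H_t\times V_k$ is reachability in $(H_t,V_t,\dots,V_k)$ with signs $\sigma_t,\dots,\sigma_k$. This system has $k-t+1\le k'$ steps. The same argument, with sources and sinks exchanged, factorizes $E_2$.

Both the width bound and the time bound therefore hold with
$$e(k)\le k^{O(k)}\bigl(e(\lceil k/2\rceil)+k^2\bigr).$$
Hence $\log e(k)\le\log e(\lceil k/2\rceil)+O(k\log k)$, which gives $\log e(k)=O(k\log 2k)$. ∎

**Proof of Theorem 1.** For each nonempty cell $Q$, let $S_Q$ be the set of vertices that are sinks of some $\mathcal S_{Q,\omega}$. Then $\sum_Q|S_Q|\le64^\Delta n$.

Factorize the reachability matrix $M_{Q,\omega}$ of each system by Proposition 11. Extend it by zero columns to a matrix on $(V\cap Q)\times S_Q$. By (1), the matrix with entries
$$1-\prod_\omega\bigl(1-M_{Q,\omega}(u,v)\bigr)$$
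is the indicator of $\mathrm{dist}(u,v)\le\Delta$. Also, $N^\Delta[u]\subseteq S_Q$ for every $u\in V\cap Q$.

Tensor products give a factorization of this matrix of width at most
$$1+\bigl(1+h^{e(\Delta)}\bigr)^{64^\Delta}=h^{\Delta^{O(\Delta)}}.$$
Its row sums are the numbers $|N^\Delta[u]|$. The total time over all cells is $nh^{\Delta^{O(\Delta)}}$, with $h=\lceil\log(n+1)\rceil$. The diameter is at most Δ exactly when all these numbers equal $n$.

For a sufficiently small $c_0$ and $\Delta\le c_0\log\log n/\log\log\log n$, the exponent $\Delta^{O(\Delta)}$ is at most $\sqrt{\log n}$. The time is then $n^{1+o(1)}$. ∎

## 7. A doubling construction

Let $\eta=1/10$. A *label* is a number in $(0,\eta)$. Define
$$\phi_{-1}(a)=a/2,\qquad \phi_{1}(a)=(a+\eta)/2.$$
These maps are increasing and have disjoint images. So $b=\phi_\epsilon(a)$ determines both $a$ and $\epsilon$.

Given a finite set of labels, create the following points for every label $a$ and sign $\epsilon\in\{-1,1\}$, where $b=\phi_\epsilon(a)$. The last column says exactly when the point is adjacent to the point of the next layer with parameters $a',\epsilon',b'$.

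| Layer | Point | Adjacency to the next layer |
|---|---|---|
| 0 | $(a,\ -a,\ 0)$ | $a'\le a$ and $a\le a'$ |
| 1 | $(1+a,\ 1-a,\ \epsilon(3/4+b))$ | $a\le a'$, $\epsilon=\epsilon'$ and $b'\le b$ |
| 2 | $(7/4+b,\ 2-a,\ \epsilon(7/4+b))$ | $b'\le b$, $\epsilon=\epsilon'$ and $b\le b'$ |
| 3 | $(11/4+b,\ 2-b,\ \epsilon(3/4+b))$ | $b'\le b$ and $b\le b'$ |
| 4 | $(15/4+b,\ 3-b,\ 0)$ | |

The conditions follow by subtracting coordinates. In each transition, two coordinates impose the listed conditions, and the third differs by at most $0.85$. Thus the edges between consecutive layers form two paths from each label $a$, ending at the labels $\phi_{-1}(a)$ and $\phi_1(a)$.

Layer 4 has the form of layer 0, translated by $(15/4,3,0)$. We can therefore concatenate $\ell$ such gadgets. Each initial label $a$ becomes the root of a tree. Its leaves lie in layer $4\ell$, at the points
$$o+(b,-b,0),\qquad b=\frac{i\eta+a}{2^\ell},\qquad 0\le i<2^\ell,$$
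where $o=\ell\,(15/4,3,0)$. Call this point the leaf $(a,i)$.

Add a layer $4\ell+1$ of *targets*
$$\tau_i=o+\Bigl(1+\frac{i\eta}{2^\ell},\ 1-\frac{(i+1)\eta}{2^\ell},\ 0\Bigr),\qquad 0\le i<2^\ell .$$
The leaf with label $b$ is adjacent to $\tau_i$ exactly when $i\eta/2^\ell\le b\le(i+1)\eta/2^\ell$. So the leaf $(a,i)$ is adjacent to $\tau_i$ and to no other target.

The first coordinate grows by at least $0.65$ from any point of one layer to any point of the next. Hence no edge skips a layer. A path whose length equals the difference of its end layers must advance by one layer at every step.

Assign a set $Z_a\subseteq\{0,\dots,2^\ell-1\}$ to each initial label $a$. Keep all roots and targets. Of the remaining points, keep only those on tree paths to leaves $(a,i)$ with $i\in Z_a$. Then
$$\mathrm{dist}(\text{root }a,\ \tau_i)\le4\ell+1\iff i\in Z_a.\tag{6}$$

**Proof of the lower bound in Theorem 3.** Let $\ell=\lfloor(r-1)/4\rfloor$, and use one initial label for every subset of the targets. By (6), balls of radius $4\ell+1$ shatter the $2^\ell$ targets.

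To obtain radius exactly $r$, prepend layers consisting of the points $(a-j,-a-j,0)$ for $j=1,\dots,r-4\ell-1$. Between consecutive layers of this form, points are adjacent exactly when their labels agree, and no edge skips a layer. So the radius-$r$ balls around the points of the first layer shatter the targets. ∎

**Proof of Theorem 4.** An instance containing a zero vector is trivial, so assume there is none. Let $\ell=\lceil\log m\rceil$ and $\Delta=8\ell+2$. Build the construction with one root for each vector of the first set, taking $Z_a$ to be its support.

The targets are equally spaced on a segment. Point reflection through the midpoint of that segment exchanges $\tau_i$ and $\tau_{2^\ell-1-i}$. Build a second copy for the second set of vectors, replacing each index $i$ by $2^\ell-1-i$, and reflect it. The two copies share their targets. Together they form layers $0,\dots,\Delta$, and again no edge skips a layer.

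There are $O(Nm)$ points. With equally spaced initial labels, their coordinates are rationals with $O(\log(Nm))$ bits.

Layers $0$, $\Delta/2$ and $\Delta$ are cliques. Every point in layer $j$ has a path of length $|j-\Delta/2|$ to a target. So points in layers $j$ and $j'$ are at distance at most
$$|j-\Delta/2|+|j'-\Delta/2|+1 .$$
This is at most Δ unless both points lie in end layers. Points in the same end layer are adjacent.

Finally, a path of length at most Δ between opposite end layers must advance at every step and pass through a target. By (6), such a path exists exactly when the two supports intersect. Hence the diameter is at most Δ if and only if there is no orthogonal pair. ∎
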